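# Exact Residence Time Distribution for the Gaussian Markov Process with Persistence Exponent 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhar and Majumdar studied the residence time of the Gaussian Markov process $y(t)=B(t^{2\alpha})$, where $B$ is Brownian motion. Its moments are known recursively, but its distribution has been known only at $\alpha=1/2$ and in the degenerate limits $\alpha\to0,\infty$. We solve the case $\alpha=1/4$, which describes the total magnetization of a coarsening Glauber chain. The density is a single Fourier integral of an explicit series of Gamma function products. We also obtain a convergent expansion about the edges, the exact edge amplitude, and a nonrecursive formula for all moments. This formula identifies the sequence $1,3,72,3663,\dots$ that Dhar and Majumdar left unexplained. The expression for the density extends to a family of non-Gaussian processes with any persistence exponent between $0$ and $1/2$.

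## I. Introduction

In many nonequilibrium systems, the probability that a fluctuating quantity $y(t)$ keeps its sign up to time $t$ decays as $t^{-\theta}$ [1]. The persistence exponent $\theta$ describes only the most extreme histories. Typical histories are described by the fraction of time spent above zero, $r(t)=t^{-1}\int_0^t\mathbf 1[y(t')>0]\,dt'$, or equivalently by the mean magnetization $m=2r-1$ [2,3]. Its density $P(m)$ is rarely known exactly. The classical examples are Lévy's arcsine law [4] and Lamperti's generalization of it [5,6]. In both, the returns to zero form a renewal process that is homogeneous in time.

Dhar and Majumdar [7] considered a simple family without this homogeneity,

$$\frac{dy}{dt}=\sqrt{2\alpha}\;t^{\alpha-1/2}\,\eta(t),\qquad y(0)=0, \tag{1}$$

where $\eta$ is unit white noise. Here $y(t)=B(t^{2\alpha})$ and $\theta=\alpha$. They gave two recursive schemes for the moments $\mu_n=\langle m^n\rangle$. They found $P(m)$ for $\alpha=0$ and $\infty$, where it consists of delta functions, and for $\alpha=1/2$, where it is the arcsine law. They also attempted $\alpha=1/4$, the scaling limit of the total magnetization of a Glauber chain quenched to zero temperature [8]. There their recursion produced the integers $c_n=1,3,72,3663,292824,32227002,\dots$, for which they found no formula.

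The closest later work is by De Smedt, Godrèche and Luck [9]. They recast the recursion as an integral equation with two symmetry conditions and analyzed it for large $\alpha$. They also derived the edge behavior $P(m)\simeq C(1-m^2)^{\alpha-1}$, with $C$ expressed as an average over the unknown solution. A recent study of the same process, under the name scaled Brownian motion, gives the first two moments [10]. To our knowledge, $P(m)$ has not been found for any finite $\alpha>0$ other than $1/2$.

We show that for $\alpha=1/4$

$$P(m)=\frac{\sqrt{8/\pi}}{(1-m^2)^{5/4}}\int_0^\infty\frac{\operatorname{Re}K(ik)}{|\Gamma(\frac34+ik)|^2}\,\cos\!\Big(k\ln\frac{1+m}{1-m}\Big)\,dk, \tag{2}$$

where, with $\theta=1/4$,

$$K(p)=1+2\sum_{n=1}^\infty(-1)^n\prod_{j=0}^{n-1}R(p+2j\theta),\qquad
R(p)=\frac{\Gamma(p+\theta+\frac14)\,\Gamma(p+\theta+\frac34)}{\Gamma(p+\frac14)\,\Gamma(p+2\theta+\frac34)} . \tag{3}$$

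The series converges, and the integrand in Eq. (2) decays exponentially.

The derivation covers a larger class. For $0<\nu<1$, let $B_\nu$ be the reflecting Bessel process of dimension $2-2\nu$ started at zero, with an independent fair sign attached to each excursion. These processes realize the symmetric Lamperti laws [6], and $B_{1/2}=B$. We prove Eqs. (2) and (3) for

$$y(t)=B_{2\theta}(\sqrt t\,),\qquad 0<\theta<\tfrac12, \tag{4}$$

whose persistence exponent is $\theta$. The families (1) and (4) meet only at $\alpha=\theta=1/4$.

Section II reduces the problem to a first order difference equation. Section III solves this equation and recovers $P(m)$. Section IV gives the edge expansion and the moments for $\alpha=1/4$. Section V discusses the scope of the method.

## II. Method: reduction to a difference equation

We use the following standard properties of $B_\nu$ [4,6].

- It is symmetric and has Brownian scaling. It spends zero time at the origin and takes both signs in every interval $(0,t)$.
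- Its last zero $g$ before time $1$, the bridge $b(s)=B_\nu(gs)/\sqrt g$ with $0\le s\le1$, and the sign of $B_\nu(1)$ are independent.
- The density of $g$ is $\pi^{-1}\sin(\pi\nu)\,g^{\nu-1}(1-g)^{-\nu}$.

For the process (4), the joint law of $r(t)$ and the sign of $y(t)$ is therefore independent of $t$. We write $r=r(1)$, so that $0<r<1$ almost surely.

Differentiating $[t\,r(t)]^{n+1}$ gives
$$r^{n+1}=(n+1)\int_0^1t^n\,r(t)^n\,\mathbf 1[y(t)>0]\,dt .$$
Averaging yields $\langle r^{n+1}\rangle=\langle r^n\mathbf 1[y(1)>0]\rangle$, and hence $\langle r^n(1-r)\rangle=\langle r^n\mathbf 1[y(1)<0]\rangle$. When $y(1)<0$ we have $r=g^2X$, where
$$X=\int_0^1\mathbf 1[b(\sqrt s\,)>0]\,ds .$$
With $(a)_n=\Gamma(a+n)/\Gamma(a)$, the moments of $g^2$ are $\langle g^{2n}\rangle=(2\theta)_{2n}/(2n)!$. Independence then gives

$$2\langle r^n(1-r)\rangle=\frac{(\theta)_n\,(\theta+\frac12)_n}{(\frac12)_n\,n!}\,\langle X^n\rangle . \tag{5}$$

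The laws of $r$ and $X$ are both symmetric about $1/2$.

These facts are the known starting point. At $\theta=1/4$ they are the conditions of Ref. [9], and scaling identities of this kind are due to Pitman and Yor [11]. The difficulty is that Eq. (5) is simple in terms of moments, while the symmetry $x\to1-x$ mixes all the moments. We now look for transforms in which both are simple.

Generalized Stieltjes transforms are a familiar tool for residence times [5,12]. We use two of them, with different indices:

$$A(w)=\big\langle(1-wX)^{-\theta-1/2}\big\rangle,\qquad G(w)=\big\langle r(1-r)(1-wr)^{-3/2}\big\rangle . \tag{6}$$

The coefficient of $w^n$ in $A$ is $A_n=(\theta+\frac12)_n\langle X^n\rangle/n!$. Since $(\frac32)_{n-1}=2(\frac12)_n$, Eq. (5) shows that the coefficient of $w^{n-1}$ in $G$ is $(\theta)_nA_n/(n-1)!$. Using $\int_0^1(1-v)^{\theta-1}v^{n-1}dv=(n-1)!/(\theta)_n$, we get

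$$A(w)=1+w\int_0^1(1-v)^{\theta-1}\,G(wv)\,dv . \tag{7}$$

Both sides are analytic off $[1,\infty)$, so Eq. (7) holds for all real $w<1$.

Next put $L_\tau(x)=(1-x)e^{\tau/2}+xe^{-\tau/2}$ and define

$$\phi(\tau)=\big\langle L_\tau(X)^{-\theta-1/2}\big\rangle,\qquad \kappa(\tau)=\big\langle r(1-r)\,L_\tau(r)^{-3/2}\big\rangle . \tag{8}$$

Because $L_{-\tau}(x)=L_\tau(1-x)$, the two symmetries say that $\phi$ and $\kappa$ are even. For all real $\tau$,

$$A(1-e^{-\tau})=e^{(2\theta+1)\tau/4}\phi(\tau),\qquad G(1-e^{-\tau})=e^{3\tau/4}\kappa(\tau). \tag{9}$$

For $\tau\ge0$ we have $L_\tau(x)\ge e^{-\tau/2}$ and $L_\tau(x)\ge(1-x)e^{\tau/2}$. Consequently $\phi(\tau)\le e^{(2\theta+1)\tau/4}$ and $0\le\kappa(\tau)\le e^{-\tau/4}$. The Laplace transform

$$K(p)=\int_0^\infty e^{-p\tau}\kappa(\tau)\,d\tau \tag{10}$$

is thus analytic for $\operatorname{Re}p>-\frac14$, with $|K(p)|\le(\operatorname{Re}p+\frac14)^{-1}$. We take Eq. (10) as the definition of $K$ and will derive Eq. (3) from it.

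The key observation is that Eq. (7) is a convolution in $\tau$ for each sign of $w$. Fix $\tau>0$ and set $w=1-e^{\mp\tau}$ and $wv=1-e^{\mp s}$, with $0<s<\tau$. Then

$$w\,dv=\pm e^{\mp s}ds,\qquad 1-v=e^{\mp s/2}\,\frac{\sinh[(\tau-s)/2]}{\sinh(\tau/2)} .$$

Write $J(\tau)=[2\sinh(\tau/2)]^{\theta-1}$. Using Eq. (9) and the evenness of $\phi$ and $\kappa$, we obtain two equations for the same pair of functions:

$$e^{\pm(2\theta+1)\tau/4}J(\tau)\phi(\tau)=J(\tau)\pm\int_0^\tau J(\tau-s)\,e^{\pm(1-2\theta)s/4}\,\kappa(s)\,ds . \tag{11}$$

The Laplace transform of $J$ is $\hat J(q)=\Gamma(\theta)\Gamma(q+\frac{1-\theta}2)/\Gamma(q+\frac{1+\theta}2)$. Let $U$ be the Laplace transform of $J\phi$. For large $q$, Eq. (11) becomes

$$U\big(q\mp\tfrac{2\theta+1}4\big)=\hat J(q)\Big[1\pm K\big(q\mp\tfrac{1-2\theta}4\big)\Big].$$

Choose $q=p+\frac14+\frac{3\theta}2$ for the upper sign and $q=p-\frac14+\frac\theta2$ for the lower sign. This gives

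$$\frac{U(p+\theta)}{\Gamma(\theta)}=\frac{\Gamma(p+\theta+\frac34)}{\Gamma(p+2\theta+\frac34)}\,[1+K(p+2\theta)]=\frac{\Gamma(p+\frac14)}{\Gamma(p+\theta+\frac14)}\,[1-K(p)] .$$

The second equality no longer involves the bridge. With $R$ as in Eq. (3), it reads

$$1-K(p)=R(p)\,[1+K(p+2\theta)] . \tag{12}$$

By analyticity, Eq. (12) holds for $\operatorname{Re}p>-\frac14$. It then continues $K$ meromorphically to the whole plane.

## III. Exact form of the distribution

To solve Eq. (12), define for $\operatorname{Re}p>-\frac14$

$$W(p)=\exp\Big[-\int_0^\infty(1-e^{-p\tau})\,\omega(\tau)\,\frac{d\tau}\tau\Big],\qquad
\omega(\tau)=\frac{e^{-\tau/4}\,\big(1-e^{-(\theta+1/2)\tau}\big)}{(1-e^{-\tau})(1+e^{-\theta\tau})}. \tag{13}$$

This function has the form $W(p)=\langle\beta^p\rangle$, where $\beta\in(0,1]$ is one of Ostrovsky's Barnes beta variables [13]. Similar functions solve homogeneous difference equations in the theory of stable processes [14].

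Malmstén's integral for $\ln\Gamma$ [15] gives

$$\ln R(p)=-\int_0^\infty e^{-p\tau}\,(1-e^{-2\theta\tau})\,\omega(\tau)\,\frac{d\tau}\tau,$$

so $R(p)=W(p+2\theta)/W(p)$. Clearly $|W(p)|\le W(\operatorname{Re}p)$, and this tends to zero as $\operatorname{Re}p\to\infty$ because $\omega(0)>0$. Since $0<\omega(\tau)\le e^{-\tau/4}$, Frullani's integral also gives

$$|1+4p|^{-1}\le|W(p)|\le1\qquad(\operatorname{Re}p\ge0). \tag{14}$$

In terms of $V=W(1+K)$, Eq. (12) is $V(p)+V(p+2\theta)=2W(p)$. Iterating $N$ times,

$$V(p)=2\sum_{n=0}^{N-1}(-1)^nW(p+2n\theta)+(-1)^NV(p+2N\theta).$$

The last term vanishes as $N\to\infty$. Dividing by $W(p)$ proves Eq. (3), including its convergence, for $\operatorname{Re}p>-\frac14$.

We now recover $P(m)$ from $K$. Let $u=\ln[(1+m)/(1-m)]$. Then $L_\tau(r)=\sqrt{1-m^2}\,\cosh[(\tau-u)/2]$, so

$$\kappa(\tau)=\tfrac14\Big\langle(1-m^2)^{1/4}\cosh^{-3/2}\big[(\tau-u)/2\big]\Big\rangle .$$

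Multiply by $e^{-p\tau}$ and integrate over the whole line, using

$$\int_{-\infty}^\infty e^{-p\tau}\cosh^{-3/2}(\tau/2)\,d\tau=\frac{2^{5/2}}{\sqrt\pi}\,\Gamma(\tfrac34+p)\,\Gamma(\tfrac34-p).$$

Since $\kappa$ is even, we find for $|\operatorname{Re}p|<\frac14$

$$M(p)\equiv\big\langle(1-m^2)^{1/4}e^{-pu}\big\rangle=\sqrt{\frac\pi2}\;\frac{K(p)+K(-p)}{\Gamma(\frac34+p)\,\Gamma(\frac34-p)} . \tag{15}$$

The right side continues $M$ to an even meromorphic function.

Equation (15) determines the law of $m$. To invert it pointwise, we must show that the numerator decays faster along the imaginary axis than the denominator. Let
$$\Psi(p)=W(p)\,[K(p)+K(-p)],$$
and write $k=\operatorname{Im}p$ from now on. By the reflection formula, the reciprocal of the denominator in Eq. (15) is $\pi^{-1}\sin[\pi(p+\frac14)]\,\Gamma(p+\frac14)/\Gamma(p+\frac34)$. The Gamma ratio is bounded for $\operatorname{Re}p\ge0$, so Eq. (14) gives

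$$|M(p)|\le\text{const}\,(1+|p|)\,e^{\pi|k|}\,|\Psi(p)|\qquad(\operatorname{Re}p\ge0). \tag{16}$$

The function $R$ is analytic for $\operatorname{Re}p>-\frac14-\theta$. By Stirling's formula it is bounded on closed vertical strips in this region, and by Eq. (12) the same holds for $K$. Hence $\Psi$ is analytic in the strip
$$\Sigma:\quad-\tfrac14<\operatorname{Re}p<\tfrac14+\theta,$$
and bounded on its closed substrips.

The reflection formula also gives

$$R(p)\,R(-p-2\theta)=1-\Delta(p),\qquad\Delta(p)=\frac{\sin2\pi\theta}{\cos2\pi(p+\theta)} .$$

Writing Eq. (12) at the point $-p-2\theta$ and multiplying by $R(p)$, we get
$$R(p)[1-K(-p-2\theta)]=[1-\Delta(p)][1+K(-p)].$$
Subtract this from $R(p)[1+K(p+2\theta)]=1-K(p)$ and multiply by $W(p)$. The result is

$$\Psi(p)+\Psi(p+2\theta)=\Delta(p)\,W(p)\,[1+K(-p)] . \tag{17}$$

On any line $\operatorname{Re}p=\gamma$ with $-\frac14<\gamma<\frac14-\theta$, the right side is $O(e^{-2\pi|k|})$.

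Take such a $\gamma$ and a point $p$ with $\gamma<\operatorname{Re}p<\gamma+2\theta$. Integrate $\Psi(q)/\sin[\pi(q-p)/2\theta]$ around the strip $\gamma\le\operatorname{Re}q\le\gamma+2\theta$, which lies in $\Sigma$. The only pole is $q=p$, and the horizontal sides contribute nothing because $\Psi$ is bounded. The sine changes sign under $q\to q+2\theta$, so Eq. (17) gives

$$\Psi(p)=\frac{i}{4\theta}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{\Delta(q)\,W(q)\,[1+K(-q)]}{\sin[\pi(q-p)/2\theta]}\,dq .$$

At $q=\gamma+is$ the integrand is $O(e^{-2\pi|s|-\pi|s-k|/2\theta})$. Therefore

$$|\Psi(p)|\le\text{const}\,(1+|k|)\,e^{-\lambda|k|},\qquad\lambda=\min\Big(2\pi,\frac{\pi}{2\theta}\Big)>\pi . \tag{18}$$

As $\gamma$ varies, these strips cover $\Sigma$. The bound is thus uniform on each closed substrip of $\Sigma$.

By Eqs. (16) and (18), $M(ik)=O(k^2e^{-(\lambda-\pi)|k|})$ at large $|k|$. The law of $u$, weighted by $(1-m^2)^{1/4}$, therefore has a smooth density given by Fourier inversion. Since $dm=\frac12(1-m^2)\,du$, the density $P$ exists and satisfies

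$$(1-m^2)^{5/4}P(m)=\frac1\pi\int_{-\infty}^\infty M(ik)\,e^{iku}\,dk . \tag{19}$$

Substituting Eq. (15), with $K(ik)+K(-ik)=2\operatorname{Re}K(ik)$, proves Eq. (2) for every $0<\theta<\frac12$.

## IV. Explicit results for $\alpha=1/4$

We now return to the Gaussian process by setting $\theta=1/4$. Then

$$R(p)=\frac{\Gamma(p+\frac12)\,\Gamma(p+1)}{\Gamma(p+\frac14)\,\Gamma(p+\frac54)},\qquad\Delta(p)=-\frac1{\sin2\pi p},\qquad\lambda=2\pi .$$

The integral (19) converges for $|\operatorname{Im}u|<\pi$. Hence $P(m)$ is analytic in the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$.

### A. Expansion about the edges

Put $\epsilon=e^{-|u|}=(1-|m|)/(1+|m|)$. Since $M$ is even, the right side of Eq. (19) equals $(\pi i)^{-1}\int M(p)\,\epsilon^p\,dp$, taken up the imaginary axis. We shift this contour to the right.

The poles of $R$ are simple and lie at $p=-n/2$, $n\ge1$. By Eq. (12), $K$ has a pole of order at most $n$ at $-n/2$, and no other singularities. So in the right half plane $M$ is singular only at $p=n/2$, through the term $K(-p)$.

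To control the shift, rewrite Eq. (17) as

$$\Psi(p+\tfrac12)=-[1-\Delta(p)]\,\Psi(p)+\Delta(p)\,W(p)\,[1-K(p)] . \tag{20}$$

This extends the bound (18), for $|k|\ge1$, to every vertical strip of finite width in the right half plane. By Eq. (16), the contour may then be moved to $\operatorname{Re}p=\frac18+\frac N2$ for any integer $N\ge0$.

On these lines $|\sin2\pi p|^2=|\cos2\pi p|^2=\frac12\cosh4\pi k$. Each factor $1-\Delta$ thus has modulus at most $1+\sqrt2$. Two consecutive factors multiply to $-\cot^22\pi p$, which has modulus one. So every product of consecutive factors is bounded by $1+\sqrt2$. The last term of Eq. (20) is $O(e^{-2\pi|k|})$ uniformly in $N$. Iterating from $\operatorname{Re}p=\frac18$ gives

$$\big|\Psi(\tfrac18+\tfrac N2+ik)\big|\le\text{const}\,(1+N+|k|)\,e^{-2\pi|k|},$$

with a constant independent of $N$. By Eq. (16), the shifted integral is $O\big((N+1)^2\epsilon^{N/2+1/8}\big)$. The residue series therefore converges for all $0<|m|<1$:

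$$P(m)=\frac1{(1-m^2)^{5/4}}\sum_{n=1}^\infty\epsilon^{n/2}\,Q_n\!\Big(\ln\frac1\epsilon\Big),\qquad
\epsilon^{n/2}Q_n=-\sqrt{2\pi}\;\operatorname*{Res}_{p=n/2}\frac{K(-p)\,\epsilon^p}{\Gamma(\frac34+p)\,\Gamma(\frac34-p)} . \tag{21}$$

Here $Q_n$ is a polynomial of degree at most $n-1$.

The leading terms involve the constant

$$S=\frac{1+K(0)}2=\sum_{n=0}^\infty(-1)^n\prod_{j=0}^{n-1}R(j/2)=1-\frac{4\sqrt\pi}{\Gamma(\frac14)^2}+\frac4{3\pi}-\cdots . \tag{22}$$

Applying Eq. (12) once and then twice gives, as $\delta\to0$,

$$K(-\tfrac12+\delta)\simeq\frac{\sqrt\pi\,S}{2\,\Gamma(\frac34)^2\,\delta},\qquad K(-1+\delta)\simeq-\frac{3S}{8\pi\delta^2}.$$

Insert these in Eq. (21), and use $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\,\pi$ and $1-m^2=4\epsilon/(1+\epsilon)^2$. As $m\to\pm1$,

$$P(m)=\frac{S}{\sqrt2\,\pi}\,(1-m^2)^{-3/4}\Big[1+\frac{\sqrt\pi}{8\,\Gamma(\frac34)^2}\,\sqrt\epsilon\,\ln\frac1\epsilon+O(\sqrt\epsilon\,)\Big]. \tag{23}$$

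The edge amplitude of Ref. [9] is thus exactly $C=S/(\sqrt2\,\pi)$. The first correction contains a logarithm, which has no counterpart in the arcsine law.

The terms of Eq. (22) are $(-1)^n\langle\beta^{n/2}\rangle$. Repeated averaging of consecutive partial sums therefore gives alternating upper and lower bounds on $S$. A hand calculation with ten terms and four averagings yields $S\approx0.6910$ and $C\approx0.1555$.

### B. Moments

The integers $c_n$ of Ref. [7] are defined by an expansion in parabolic cylinder functions,

$$\big\langle e^{-am}\,\delta(y(1)-x)\big\rangle=\frac{e^{-a-x^2/4}}{\sqrt{2\pi}}\sum_{n\ge0}c_n\,a^nD_{-4n}(x),\qquad x\ge0 .$$

At $x=0$ the path is a Brownian bridge. By the symmetry of $X$, the left side is then $(2\pi)^{-1/2}e^{-a}\langle e^{2aX}\rangle$. Since $D_{-4n}(0)=4^{-n}/(\frac12)_{2n}$ [15], comparing coefficients and using Eq. (5) gives

$$c_n=\frac{8^n(\frac12)_{2n}}{n!}\,\langle X^n\rangle=2\cdot32^n\,(\tfrac12)_n\,\langle r^n(1-r)\rangle . \tag{24}$$

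For $n\ge1$ this equals $32^nG^{(n-1)}(0)$. With $w=1-e^{-\tau}$ we have $d/dw=e^\tau d/d\tau$, so Eq. (9) gives

$$c_n=32^n\prod_{j=1}^{n-1}\Big(\frac d{d\tau}+j-\frac14\Big)\,\kappa(\tau)\Big|_{\tau=0}. \tag{25}$$

By Watson's lemma, $K(p)$ has the large $p$ expansion $\tilde K=\sum_{j\ge0}\kappa^{(j)}(0)\,p^{-j-1}$. It remains to find this formal series.

Set $z=8p$. At $\theta=1/4$, Eq. (13) simplifies to

$$\omega(8v)=\frac1{8\cosh^2v}+\frac1{4\cosh2v},\qquad\frac{d\ln W}{dz}=-\int_0^\infty e^{-zv}\,\omega(8v)\,dv .$$

Let $E_n=1,1,1,2,5,16,\dots$ be the Euler zigzag numbers, defined by $\sec x+\tan x=\sum_{n\ge0}E_nx^n/n!$. Watson's lemma shows that the expansion of $W$ is a nonzero constant times

$$\Omega(z)=z^{-3/8}\exp\Big[\sum_{j=1}^\infty(-1)^j\,\frac{E_{2j+1}+2^{2j+1}E_{2j}}{16\,j\,z^{2j}}\Big]. \tag{26}$$

On such formal series, the shift $p\to p+\frac12$ acts as $e^{4\partial_z}$. Multiplying Eq. (12) by $W(p)$ and expanding both sides gives
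$$\Omega\,(1-\tilde K)=e^{4\partial_z}\big[\Omega\,(1+\tilde K)\big].$$
The operator $1+e^{4\partial_z}$ is invertible because $\partial_z$ lowers the degree. Hence $\Omega\tilde K=-\tanh(2\partial_z)\,\Omega$. Substituting in Eq. (25), we obtain

$$c_n=-4^n\,[z^{-1}]\Bigg\{\frac{\tanh(2\partial_z)\,\Omega(z)}{\Omega(z)}\;\prod_{j=1}^{n-1}(z+8j-2)\Bigg\},\qquad n\ge1, \tag{27}$$

where $[z^{-1}]$ extracts the coefficient of $1/z$. Only finitely many terms contribute for each $n$.

The odd moments of $m$ vanish. For even $n$ we have $\mu_n=\langle m^n(1-m)\rangle=2\langle(1-2r)^n(1-r)\rangle$. Equation (24), with $c_0=1$, then gives

$$\mu_n=\sum_{j=0}^n\binom nj\frac{(-1)^j\,c_j}{8^j\,(2j-1)!!}\qquad(n\text{ even}). \tag{28}$$

These formulas allow an independent check of the solution. From Eq. (26),

$$\Omega=z^{-3/8}\Big(1-\frac5{8z^2}+\frac{729}{128z^4}-\cdots\Big),\qquad
\tilde K=\frac3{4z}-\frac{369}{64z^3}+\frac{90909}{512z^5}-\cdots .$$

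Equation (27) then yields

$$\begin{aligned}
c_1&=3,\qquad c_2=72,\qquad c_3=4032-369=3663,\\
c_4&=354816-61992=292824,\\
c_5&=42577920-10532736+181818=32227002 .
\end{aligned}$$

These agree with all the values listed in Ref. [7]. Equation (28) gives $\mu_2=5/8$ and $\mu_4=1339/2560$, in agreement with the general expressions of Ref. [9].

## V. Conclusion

We have determined the full residence time distribution of the process (1) at $\alpha=1/4$, where previously only recursions and local asymptotics were available. The density is given by the integral (2) and, for $m\ne0$, by the convergent series (21). Its edge amplitude follows from Eqs. (22) and (23), and its moments from Eqs. (27) and (28). Equation (2) also holds for the whole family (4), giving the counterpart of every symmetric Lamperti law in the time scale $\sqrt t$.

We have not solved the Gaussian process (1) for other values of $\alpha$. Our method uses the fact that the multiplier in Eq. (5) has only two Pochhammer symbols in its numerator and two in its denominator. The two Stieltjes transforms absorb one pair. The remaining pair gives the fractional integral (7), which becomes a convolution in the same variable that turns $x\to1-x$ into a reflection. For general $\alpha$ the multiplier is $\Gamma(\frac12+\frac n{2\alpha})/[\sqrt\pi\,\Gamma(1+\frac n{2\alpha})]$. Already at $\alpha=1/6$ it contains three pairs, and a further idea seems to be needed.
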